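\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\begin{document}
\title{Universality of reduced moduli and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cycles, Chow groups with modulus, Motivic cohomology}
\subjclass[2020]{Primary 14C25; Secondary 14F42, 19E15}
\maketitle

\begin{quote}\emph{Abstract.}
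Let $Y$ be any projective scheme over a field, with an ample effective Cartier divisor
$E$, and let $r\ge 1$. We show that the complex of 0-cycles on $Y$ with modulus $E$ is
isomorphic to the complex of $r$-cycles with modulus on a smooth projective variety
along a reduced simple normal crossing divisor, whose complement is an affine space
bundle over $\P^r$. We also show that Chow groups with such a modulus are not homotopy
invariant and depend on the compactification. This answers a question of Binda and
Krishna negatively in every positive codimension below the dimension.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The higher Chow groups with modulus $\CH^m(X|D,n)$ of Binda and Saito \cite{BS} were
designed to detect information, such as Witt vectors and wild ramification, which
homotopy invariant theories lose. In the familiar examples, this information comes from
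the multiplicities or the singularities of $D$. It is therefore expected to disappear
when $X$ is smooth and $D$ is a reduced simple normal crossing divisor.

Binda and Krishna \cite[Thm.~1.1]{BK} confirmed this for the Chow group of 0-cycles on a
smooth projective variety, by identifying $\CH_0(X|D)$ with the Suslin homology of
$U=X\setminus D$. They asked \cite[Question~1.8]{BK} whether there is a canonical
isomorphism
\begin{equation}\label{eqn:Q}
\CH^m(X|D,n)_\Lambda\cong H^{2m-n}_c(U,\Lambda(m))
\end{equation}
for all $m$ and $n$. Here $\Lambda$ is $\Z$ if the ground field admits resolution of
singularities, and is a (nonzero) commutative $\Z[1/p]$-algebra in characteristic $p>0$.

We show that the expectation fails for cycles of positive dimension. For these cycles,
reduced simple normal crossing divisors already produce everything that singular and
non-reduced ample moduli produce for 0-cycles.

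\subsection{Main results}
Let $k$ be a field. An \emph{snc pair} $(X,D)$ is a smooth connected projective
$k$-scheme $X$ with a reduced simple normal crossing divisor $D$. We also call it an snc
compactification of $X\setminus D$. We write $z_r(X|D,\bullet)$ for the cycle complex
with modulus, graded by dimension (see \S~\ref{sec:Review}).

\begin{thm}\label{thm:Main}
Let $Y$ be a nonempty projective $k$-scheme, $E\subset Y$ an ample effective Cartier
divisor and $r\ge 1$ an integer.
\begin{enumerate}
\item There is an snc pair $(X,D)$ such that $X\setminus D$ is a Zariski locally trivial
affine space bundle over $\P^r$, and there is an isomorphism of complexes
\begin{equation}\label{eqn:Main}
z_0(Y|E,\bullet)\xrightarrow{\cong}z_r(X|D,\bullet).
\end{equation}
\item If $k$ is infinite and $E$ is very ample, then \eqref{eqn:Main} also holds for an
snc pair $(X,D)$ in which $D$ is smooth.
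\end{enumerate}
\end{thm}

Neither $Y$ nor $E$ is assumed to be smooth or reduced. The left hand side of
\eqref{eqn:Main} consists of cycles finite over the cubes, so it is a Suslin complex with
modulus of the kind studied in \cite{RY}. In case (1), with $m=\dim X-r$, the right hand
side of \eqref{eqn:Q} is $\Lambda$ for $n=0$ and zero otherwise, whatever $(Y,E)$ is.

The dimension of $X$ in Theorem~\ref{thm:Main} depends on $(Y,E)$. Our second result
gives examples in prescribed dimension and codimension, starting with curves on
threefolds.

\begin{thm}\label{thm:Comp}
Let $2\le m<d$ and let $U=\A^{m-1}\times\Bl_0(\A^{d-m+1})$. Then $U$ has two snc
compactifications $(X,D)$ and $(X',D')$ such that
\[
\CH^m(X|D)\cong\Z\oplus k\qquad\text{and}\qquad\CH^m(X'|D')\cong\Z .
\]
Moreover, the pull-back $\CH^m(X|D)\to\CH^m(X\times\A^1|D\times\A^1)$ is not surjective.
\end{thm}

The closest earlier result we know is \cite[Thm.~4.4]{BK2}, which separates
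$\CH_0(X|D)$ from Suslin homology for a reduced divisor that is not a simple normal
crossing divisor. Miyazaki \cite{Miyazaki} proved that the obstruction to homotopy
invariance is always a $k$-vector space in characteristic zero and a $p$-group in
characteristic $p$. Theorem~\ref{thm:Comp} shows that it can be nonzero for snc pairs
over every field.

\subsection{Applications}

\subsubsection{Homology of polyhedra}
Theorem~\ref{thm:Main} allows us to prescribe the higher Chow groups with modulus while
the motive of the open part stays fixed.

\begin{cor}\label{cor:Poly}
Let $\Sigma$ be a nonempty finite simplicial complex and $r\ge1$. There is an snc pair
$(X,D)$ such that $X\setminus D$ is an affine space bundle over $\P^r$ and
$\CH_r(X|D,n)\cong H_n(\Sigma,\Z)$ for all $n$.
\end{cor}

\subsubsection{The question of Binda and Krishna}
The summand $k$ in Theorem~\ref{thm:Comp} disappears after inverting a positive
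characteristic. The next result holds for every $\Lambda$.

\begin{cor}\label{cor:Q}
Over any field, the following hold.
\begin{enumerate}
\item For all $0<m<d$, there is a $d$-dimensional snc pair with $\CH^m(X|D)=0$ and
$H^{2m}_c(U,\Lambda(m))\cong\Lambda$.
\item For all $n\ge0$ and $r\ge1$, there is an snc pair such that, for $m=\dim X-r$, no
$\Lambda$-linear map $\CH^m(X|D,n)_\Lambda\to H^{2m-n}_c(U,\Lambda(m))$ is injective.
\end{enumerate}
\end{cor}

Part (1) is an elementary use of Jouanolou's device \cite{Jouanolou}, and may be known
to specialists.

\subsubsection{Witt vectors and wild ramification}
We let $\mathbb W_{e-1}(k)=1+t\,k[t]/(t^e)$ be the group of big Witt vectors of length
$e-1$.

\begin{cor}\label{cor:Wild}
The following hold.
\begin{enumerate}
\item Let $U$ be the product of $\A^1$ and the total space of
$\sO_{\P^1}(-1)^{\oplus2}$. For every $e\ge1$, this fourfold has an snc compactification
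with $\CH_1(X|D)\cong\Z\oplus\mathbb W_{e-1}(k)$.
\item Let $k$ be finite of odd characteristic, $Y$ a smooth projective geometrically
connected variety and $E$ an ample effective divisor on $Y$. Then the degree zero part
$\pi_1^{\rm ab}(Y,E)_0$ of the abelian fundamental group with modulus is isomorphic to
the torsion subgroup of $\CH_1(X|D)$, for an snc compactification $(X,D)$ of an affine
space bundle over $\P^1$.
\end{enumerate}
\end{cor}

\subsubsection{Zariski descent}
Binda and Saito \cite{BS} and R\"ulling and Saito \cite{RS} also study the
hypercohomology of the sheafified cycle complex. Our examples show how much can be lost
in passing to it.

\begin{cor}\label{cor:Descent}
If $E$ is very ample, the pair in Theorem~\ref{thm:Main}(1) can be chosen so that the map
from $\CH_r(X|D,n)$ to Zariski (hence to Nisnevich) hypercohomology is zero for $n>0$,
and factors through $\deg\colon\CH_0(Y|E)\to\Z$ for $n=0$.
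\end{cor}

Our results settle only the negative side of the question of Binda and Krishna. We do not
prove \eqref{eqn:Q} in the remaining range $m\ge\dim X$. Nor do we prove its analogue for
hypercohomology, which our examples do not contradict.

\subsection{Overview of proofs}
A cycle with modulus on a projective variety is a family of complete subvarieties of $U$.
Suppose that the complete $r$-dimensional subvarieties of $U$ are exactly the fibres of
one family $(Y\setminus E)\times\P^r$. Then an $r$-cycle with modulus is a family of
0-cycles on $Y\setminus E$. Its modulus condition is governed by the order of contact of
the family with $D$, and this order can be large even if $D$ is smooth.

For Theorem~\ref{thm:Main}, we take a family of torsors under a vector bundle on $\P^r$,
parametrized by an affine space, which split exactly over $Y\setminus E$. This is a
degenerating form of Jouanolou's device. It is related in spirit to the use of unipotent
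torsors by Asok and Doran \cite{AD} to hide algebraic geometry from $\A^1$-homotopy
theory. For Theorem~\ref{thm:Comp}, we blow up a conic tangent to the hyperplane at
infinity.

Section~\ref{sec:Cycles} contains the preliminaries. In \S~\ref{sec:Main}, we prove the
key lemma and Theorem~\ref{thm:Main}. We prove Theorem~\ref{thm:Comp} in
\S~\ref{sec:Comp} and the corollaries in \S~\ref{sec:App}.

\subsection{Notations}
Schemes are separated and of finite type over $k$, and products are taken over $k$. A
\emph{pair} $(X,D)$ is a scheme with an effective Cartier divisor, and
$X^\circ=X\setminus D$. The product of two pairs is
$(X\times X',\,D\times X'+X\times D')$. For a vector bundle $\sV$, we let $\P(\sV)$ be
the bundle of lines in $\sV$.

We put $\square^n=\A^n\subset(\P^1)^n$, with coordinates $s_1,\dots,s_n$ and reduced
boundary divisor $F_n$. The faces of $\square^n$ are defined by setting some of the $s_i$
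equal to $0$ or $1$. This is the convention of \cite{KM} and \cite{Miyazaki}, and it
differs from that of \cite{BS} by an automorphism of $\P^1$.

\section{Cycle complexes with modulus}\label{sec:Cycles}
In this section, we recall the two sides of \eqref{eqn:Q} and compute them for certain
affine space bundles.

\subsection{Review of higher Chow groups with modulus}\label{sec:Review}
Let $(X,D)$ be a pair and $Z\subset X^\circ\times\square^n$ an integral closed subscheme.
Let $\nu\colon\ov Z^N\to X\times(\P^1)^n$ be the normalization of its closure. One says
that $Z$ \emph{has modulus} $D$ if $\nu^*(D)\le\nu^*(F_n)$. In this case, the closure of
$Z$ does not meet $D\times\square^n$. Hence $Z$ is closed in $X\times\square^n$.

Let $\un z_r(X|D,n)$ be the free abelian group on the integral closed subschemes
$Z\subset X^\circ\times\square^n$ of dimension $r+n$ which have modulus $D$ and satisfy
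$\dim(Z\cap(X\times F))\le r+\dim F$ for each face $F$. These groups form a cubical
abelian group. Its degenerate subcomplex is a functorial direct summand, with quotient
$z_r(X|D,\bullet)$. The homology of the quotient is $\CH_r(X|D,n)$. It is written
$\CH^{d-r}(X|D,n)$ if $X$ has pure dimension $d$, and $n$ is omitted if it is zero.

The group $\CH_0(X|D)$ agrees with that of Kerz and Saito (see \cite[\S~3]{BS}). In
particular, $\CH_0(\P^1|e\infty)$ is the group of divisors on $\A^1$ modulo the divisors
of rational functions congruent to $1$ modulo $e\infty$. Sending the divisor of a monic
polynomial $f$ to $(\deg f,\ t^{\deg f}f(1/t))$ gives
\begin{equation}\label{eqn:P1}
\CH_0(\P^1|e\infty)\cong\Z\oplus\mathbb W_{e-1}(k)\qquad(e\ge1).
\end{equation}
For $e=2$, this group is $\Z\oplus k$, and the points $0,1\in\A^1(k)$ have distinct
classes.

It is convenient to test the modulus condition on valuations. A \emph{valued field}
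$(K,v)$ will be an extension $K/k$ with a valuation $v\colon K^\times\to\Z$ which is
trivial on $k$. We do not require $v$ to be surjective or nonzero. Thus a positive multiple
of $v$ extends to any given finite extension of $K$. A point $x\in X^\circ(K)$ is
\emph{integral} if it extends to a map $\Spec\sO_v\to X$. This is automatic when $X$ is
proper. For such $x$, we let $v_x(D)\ge0$ be the valuation of the pull-back of a local
equation of $D$. For $s\in\square^n(K)$, we have $v_s(F_n)=\sum_i\max(0,-v(s_i))$.

The following is a form of the containment lemma (see \cite[Lem.~2.1]{BS}).

\begin{lem}\label{lem:Val}
For an integral closed subscheme $Z\subset X^\circ\times\square^n$, the following are
equivalent.
\begin{enumerate}
\item $Z$ has modulus $D$.
\item $v_x(D)\le v_s(F_n)$ for every valued field $(K,v)$ and every $(x,s)\in Z(K)$ with
$x$ integral.
\item The same holds when $K=k(Z)$ and $(x,s)$ is the generic point.
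\end{enumerate}
\end{lem}
\begin{proof}
Assume (1) and take $(x,s)$ as in (2). After a finite extension of $K$ and a rescaling of
$v$, this point lifts to $\ov Z^N$. The lift extends to $\Spec\sO_v$ because $\ov Z^N$ is
proper over $X$. Pulling back the effective divisor $\nu^*(F_n)-\nu^*(D)$ gives (2).
Clearly, (2) implies (3). If (3) holds, then $\nu^*(F_n)-\nu^*(D)$ has non-negative order
at every codimension one point of $\ov Z^N$. It is then effective, as $\ov Z^N$ is normal.
\end{proof}

\subsection{Projective completions of vector bundles}
The next lemma uses the scaling homotopy. It is the one that makes $(\P^1,\infty)$ an
interval in \cite[Lem.~5.1.1]{KMSY}.

\begin{lem}\label{lem:Contract}
Let $(Y,E)$ be a pair and $\sV$ a vector bundle on $Y$. Let
$p\colon\ov\sV=\P(\sV\oplus\sO_Y)\to Y$ be the projection and $H_\infty=\P(\sV)$. Then
\[
p_*\colon z_r(\ov\sV|\,p^*E+H_\infty,\bullet)\to z_r(Y|E,\bullet)
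\]
is a homotopy equivalence.
\end{lem}
\begin{proof}
Let $Z$ be a generator of the source in degree $n$. It is closed in
$\ov\sV\times\square^n$ and lies in $\sV\times\square^n$. Hence it is proper and affine,
and therefore finite, over $Y\times\square^n$. It follows that the map
\[
\mu\colon Z\times\square\to\sV\times\square^{n+1},\qquad
(y,z,s,\tau)\mapsto(y,\tau z,s,\tau)
\]
is finite. As finite maps preserve dimensions, $p(Z)$ and $\mu(Z\times\square)$ meet all
faces properly.

We check their modulus conditions by Lemma~\ref{lem:Val}(3). A valuation of the function
field of either image extends, after rescaling, to that of $Z$ or of $Z\times\square$. If
$y$ is integral, then so is $(y,z)$, since $p$ is proper. Lemma~\ref{lem:Val}(2) then
gives $v_y(E)+v_z(H_\infty)\le v_s(F_n)$, which settles the case of $p(Z)$. In a
trivialization of $\sV$ over $\sO_v$, we have $v_z(H_\infty)=\max(0,-\min_iv(z_i))$. Hence
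\[
v_y(E)+v_{\tau z}(H_\infty)\le v_y(E)+v_z(H_\infty)+\max(0,-v(\tau))
\le v_{(s,\tau)}(F_{n+1}).
\]

Finite push-forward commutes with the face maps by \cite[Prop.~1.4]{Fulton}, and it
preserves degenerate cycles. Let $\sigma$ be the zero section. The faces $\tau=1$ and
$\tau=0$ of $\mu_*[Z\times\square]$ are $[Z]$ and $\sigma_*p_*[Z]$. Thus
$[Z]\mapsto(-1)^{n+1}\mu_*[Z\times\square]$ is a homotopy between the identity and
$\sigma_*p_*$. Finally, $p_*\sigma_*$ is the identity.
\end{proof}

\subsection{Review of motivic cohomology with compact support}
For a smooth scheme $U$ of pure dimension $d$, there is a duality isomorphism
\begin{equation}\label{eqn:Dual}
H^{2m-n}_c(U,\Lambda(m))\cong
{\rm Hom}_{\mathbf{DM}(k,\Lambda)}\bigl(\Lambda(d-m)[2(d-m)+n],M(U)\bigr).
\end{equation}
We refer to \cite[Thm.~4.3.7]{Voevodsky} and \cite[Thm.~5.5.14]{Kelly}, and to
\cite[Prop.~8.1]{CD} for imperfect fields.

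\begin{lem}\label{lem:Hc}
Let $B$ be a smooth connected projective scheme and $U\to B$ a Zariski locally trivial
$\A^m$-bundle. Then $H^{2m-n}_c(U,\Lambda(m))$ is $\Lambda$ for $n=0$ and zero otherwise.
\end{lem}
\begin{proof}
We have $\dim U-m=\dim B$. Homotopy invariance and the Mayer-Vietoris property give
$M(U)\cong M(B)$. Applying \eqref{eqn:Dual} to $U$ and to $B$ identifies the group with
$H^{-n}(B,\Lambda(0))$.
\end{proof}

\section{Proof of the main result}\label{sec:Main}
We first give a criterion for the isomorphism \eqref{eqn:Main}. We then construct pairs
which satisfy it.

\subsection{The key lemma}
Let $(X,D)$ and $(Y,E)$ be pairs such that $X$ and $Y$ are proper and $Y^\circ$ is affine
(possibly empty). Put $U=X^\circ$ and let $\iota\colon Y^\circ\times\P^r\inj U$ be a
closed immersion with image $W$, where $r\ge1$. We consider two conditions.
\begin{enumerate}
\item[(A)] There is a morphism $q$ from $U$ to an affine scheme $T$ such that all fibres
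of $q|_{U\setminus W}$ have dimension less than $r$.
\item[(B)] For every valued field $(K,v)$ and all $y\in Y^\circ(K)$ and
$\lambda\in\P^r(K)$, one has $v_{\iota(y,\lambda)}(D)\le v_y(E)$, with equality for
$\lambda=(1:0:\cdots:0)$.
\end{enumerate}
Note that (B) holds if $\iota$ extends to a morphism $Y\times\P^r\to X$ which pulls $D$
back to $E\times\P^r$.

\begin{lem}\label{lem:Key}
Assume (A) and (B). For every $j\ge0$, the assignment $Z\mapsto\iota(Z\times\P^r)$ is an
isomorphism of complexes
\[
z_j(Y\times\A^j|E\times\A^j,\bullet)\xrightarrow{\cong}
z_{r+j}(X\times\A^j|D\times\A^j,\bullet).
\]
The generators of the source in degree $n$ are finite and surjective over
$\A^j\times\square^n$.
\end{lem}
\begin{proof}
Put $S=\A^j\times\square^n$. A generator on either side is closed in $Y\times S$ or in
$X\times S$, so it is proper over $S$. A generator of the source is also affine over $S$.
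Hence it is finite over $S$, and it is surjective because it has dimension $\dim S$.

\medskip
\noindent{\bf Step 1.} Let $V$ be a generator of the target, so that $\dim V=r+\dim S$.
The image of $V$ in $T\times S$ is closed, proper over $S$ and affine over $S$. It
therefore has dimension at most $\dim S$. If $V$ met the open set $(U\setminus W)\times S$,
then (A) would give $\dim V<r+\dim S$. We conclude that $V\subset W\times S$.

Let $Z$ be the image of $V$ in $Y^\circ\times S$. By the same argument, $Z$ is closed and
is finite over $S$. The integral scheme $Z\times\P^r$ contains $V$ and has dimension at
most $r+\dim S$. Hence $V=\iota(Z\times\P^r)$, and $Z$ is surjective over $S$.

\medskip
\noindent{\bf Step 2.} Now let $Z\subset Y^\circ\times S$ be any integral closed subscheme
which is finite and surjective over $S$. Both $Z$ and $V=\iota(Z\times\P^r)$ meet all
faces properly. By Lemma~\ref{lem:Val}, $Z$ has modulus $E\times\A^j$ if and only if
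\[
v_y(E)\le v_s(F_n)
\]
for all valued fields $(K,v)$ and all $(y,t,s)\in Z(K)$ with $t\in\A^j(\sO_v)$. Similarly,
$V$ has modulus $D\times\A^j$ if and only if, for the same points,
\[
\max_{\lambda\in\P^r(K)}v_{\iota(y,\lambda)}(D)\le v_s(F_n).
\]
The two left hand sides are equal by (B).

\medskip
The two steps give a bijection between the generators. The resulting map is a flat
pull-back followed by the push-forward along a closed immersion. It thus commutes with the
face and degeneracy maps.
\end{proof}

\subsection{Embedding of an ample pair}
We next realize $E$ as the restriction of a reduced divisor.

\begin{lem}\label{lem:Embed}
Let $(Y,E)$ be as in Theorem~\ref{thm:Main}. There are an snc compactification $(P,H)$ of
some $\A^N$ and a closed immersion $Y\inj P$ such that $H|_Y=E$. If $E$ is very ample, one
can take $\P^N$ and a hyperplane.
\end{lem}
\begin{proof}
The very ample case is clear. In general, choose $w\ge1$ such that $wE$ and $(w+1)E$ are
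very ample. Choose bases $\{y_i\}$ and $\{y'_j\}$ of their spaces of sections, and let
$x_0$ be the canonical section of $\sO_Y(E)$. Let $P_0$ be the weighted projective space
with coordinates $x_0,y_i,y'_j$ of weights $1,w,w+1$.

Let $\Omega\subset P_0$ be the union of the open sets $\{y_iy'_j\ne0\}$. On each of these,
$y'_j/y_i$ is a unit of weight one. It follows that this open set is smooth and that
$x_0y_i/y'_j$ is a reduced equation for $\{x_0=0\}$ on it. The chosen sections define a map
$Y\to\Omega$ which pulls this divisor back to $E$. It is a closed immersion, since the
$y_i$ alone embed $Y$.

The toric variety $P_0$ has a projective toric resolution $P\to P_0$ which is an
isomorphism over the smooth locus \cite[Chap.~I]{KKMS}. That locus contains $\Omega$ and
$\{x_0\ne0\}\cong\A^N$. Let $H$ be the reduced inverse image of $\{x_0=0\}$. It is the
support of an invariant Cartier divisor on a smooth toric variety, so it has simple normal
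crossings.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}(1)}\label{sec:Constr}
Take $Y\subset P$ and $H$ as in Lemma~\ref{lem:Embed}. Choose a line bundle $L$ on $P$ and
sections $g_1,\dots,g_{a-1}$ of $L$, with $a\ge2$, whose common zero scheme is $Y$. Let
$\lambda_0,\dots,\lambda_r$ be the coordinates of $\P^r$. We put
\[
G=\sum_{i=1}^{a-1}g_i\,\lambda_0^{\,i}\lambda_1^{\,a-i}\in
H^0(P\times\P^r,L\boxtimes\sO(a)).
\]
Let $\sK$ be the kernel of the following map of vector bundles on $P\times\P^r$:
\[
L^{\oplus(r+1)}\oplus\sO\to L\boxtimes\sO(a),\qquad
(z_0,\dots,z_r,w)\mapsto\sum_{j=0}^rz_j\lambda_j^a+wG .
\]
This map is already surjective on $L^{\oplus(r+1)}$. Hence $\sK$ is a vector bundle of rank
$r+1$, and the coordinate $w$ gives an exact sequence of vector bundles
\begin{equation}\label{eqn:Ext}
0\to\sK_0\to\sK\xrightarrow{w}\sO\to0 .
\end{equation}
We define
\[
X=\P(\sK),\qquad D=\pi^*(H)+\P(\sK_0),
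\]
where $\pi\colon X\to P$ is the projection. Both $X$ and its divisor $\P(\sK_0)$ are smooth
over $P$. It follows that $(X,D)$ is an snc pair, of dimension $N+2r$.

We trivialize $L$ over $P\setminus H=\A^N$. Then $U=X\setminus D$ is the hypersurface
\begin{equation}\label{eqn:U}
U=\Bigl\{(x,z,\lambda)\in\A^N\times\A^{r+1}\times\P^r:\
\sum_{j=0}^rz_j\lambda_j^a+\sum_{i=1}^{a-1}g_i(x)\lambda_0^{\,i}\lambda_1^{\,a-i}=0\Bigr\}.
\end{equation}
Over $\{\lambda_j\ne0\}$, we can solve for $z_j$. So $U\to\P^r$ is a Zariski locally
trivial $\A^{N+r}$-bundle.

Since $G$ vanishes on $Y\times\P^r$, the vector $(z,w)=(0,1)$ defines a closed immersion
$\iota\colon Y\times\P^r\inj X$. Its image is disjoint from $\P(\sK_0)$. Hence
$\iota^*(D)=E\times\P^r$, and (B) holds.

To check (A), let $q\colon U\to\A^N\times\A^{r+1}$ be the projection. The monomials in
$\lambda$ which occur in \eqref{eqn:U} are pairwise distinct. So the fibre of $q$ over
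$(x,z)$ is all of $\P^r$ exactly when $z=0$ and $x\in Y^\circ$. Every other fibre is a
hypersurface in $\P^r$. Finally, $Y^\circ$ is affine because $E$ is ample.
Lemma~\ref{lem:Key} with $j=0$ now gives \eqref{eqn:Main}.
\qed

\subsection{Proof of Theorem~\ref{thm:Main}(2)}
We use a Bertini argument in the style of Kleiman and Altman \cite{KA}. Embed $Y$ in
$\P^{N_0}$ so that $E=Y\cap\{x_0=0\}$. Choose $c>\dim Y+r$ and put $N=N_0+c$. We regard
$\P^{N_0}$ as the linear subspace $\{z_1=\dots=z_c=0\}$ of $\P^N$.

Let $I$ be the homogeneous ideal of $Y$ in $\P^N$. Choose $e\ge1$ such that $I$ is generated
in degrees at most $e$, and $a\ge1$ such that $\binom{a+r}{r}>N$. For $G$ in the vector
space
\[
\mathcal L=I_{e+1}\otimes H^0(\P^r,\sO(a)),
\]
we let $X=\{G=0\}\subset\P^N\times\P^r$ and $D=X\cap\{x_0=0\}$. We claim that a general $G$
has the following properties.
\begin{enumerate}
\item $X$ and $D$ are smooth of the expected dimension outside $Y\times\P^r$.
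\item At each geometric point of $Y\times\P^r$, some $\partial G/\partial z_i$ is nonzero.
\item $X$ contains $\{x\}\times\P^r$ for no geometric point $x\notin Y$.
\end{enumerate}

At a geometric point outside $Y\times\P^r$, some $g\in I_e$ is nonzero, and $\mathcal L$
contains the product of $g$ with every form of bidegree $(1,a)$. So $\mathcal L$ generates
all first order jets there, and the usual dimension count gives (1). The same products show
that, for $x\notin Y$, the vanishing of $G(x,-)$ imposes $\binom{a+r}{r}>N$ independent
linear conditions. This gives (3).

The space $\mathcal L$ also contains the product of each $z_i$ with every form of bidegree
$(e,a)$. Hence the failure of (2) at a given point imposes $c>\dim(Y\times\P^r)$ independent
linear conditions. This gives (2) and proves the claim.

As $k$ is infinite, there is such a $G$ over $k$. By (1) and (2), both $X$ and $D$ are
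smooth. The ample hypersurface $X$ is connected. The inclusion $Y\times\P^r\subset X$ pulls
$D$ back to $E\times\P^r$, so (B) holds. By (3), the projection $X\setminus D\to\A^N$
satisfies (A). We conclude by Lemma~\ref{lem:Key}.
\qed

\section{Dependence on the compactification}\label{sec:Comp}
In this section, we prove Theorem~\ref{thm:Comp}. We put $r=d-m$. The exceptional divisor of
$U\to\A^d$ is $W=\A^{m-1}\times\P^r$, and this map is an open immersion outside $W$.
Condition (A) therefore holds for every compactification of $U$, with $Y^\circ=\A^{m-1}$.

\subsection{The product compactification}
Let $(X',D')$ be the product of $((\P^1)^{m-1},F_{m-1})$ and $(\Bl_0(\P^{r+1}),H_\infty)$,
where $H_\infty$ is the hyperplane at infinity. The closure of $W$ is
$(\P^1)^{m-1}\times\P^r$, and $D'$ restricts to $F_{m-1}\times\P^r$ on it.
Lemmas~\ref{lem:Key} and \ref{lem:Contract} give
\[
\CH^m(X'|D')\cong\CH_0((\P^1)^{m-1}|F_{m-1})\cong\Z .
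\]

\subsection{The tangential compactification}
We begin with the case $m=2$.

\medskip
\noindent{\bf Step 1.} Let $\P^{r+2}$ have coordinates $(x_0:x_1:x_2:z_1:\cdots:z_r)$. Put
\[
H=\{x_0=0\},\qquad\Pi=\{z_1=\dots=z_r=0\},\qquad\Gamma=\Pi\cap\{x_0x_2=x_1^2\}.
\]
The conic $\Gamma$ is smooth, and $H|_\Gamma=2o$, where $o=(0:0:1:0:\cdots:0)$. Thus
$(\Gamma,H|_\Gamma)\cong(\P^1,2\infty)$.

Let $X_1$ be the blow-up of $\P^{r+2}$ along $\Gamma$ and $H_1$ the total transform of $H$.
On $\{x_0=1\}$, the functions $x_1,\ x_2-x_1^2,\ z_1,\dots,z_r$ are global coordinates. They
identify $X_1\setminus H_1$ with $\A^1\times\Bl_0(\A^{r+1})=U$.

\medskip
\noindent{\bf Step 2.} We next resolve the singularities of $H_1$. They lie over $o$. Near
$o$, we use the coordinates
\[
x=x_1/x_2,\qquad u=x_0/x_2-x^2,\qquad\zeta_i=z_i/x_2 .
\]
The ideal of $\Gamma$ is $(u,\zeta_1,\dots,\zeta_r)$ and the equation of $H$ is $u+x^2=0$.

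In the chart of $X_1$ where $u$ generates this ideal, $x$ and $u$ are part of a coordinate
system, so $H_1$ is smooth. In the chart where $\zeta_i$ generates it, $x$, $\zeta_i$ and
$u'=u/\zeta_i$ are part of a coordinate system, and $H_1$ has the equation
\begin{equation}\label{eqn:Conic}
x^2+\zeta_iu'=0 .
\end{equation}
In every characteristic, the non-smooth locus of this hypersurface is $\{x=\zeta_i=u'=0\}$.
So $H_1$ is smooth outside the hyperplane $R=\{u=0\}$ in the fibre $\P^r$ of $X_1$ over $o$.

Let $X$ be the blow-up of $X_1$ along $R$, with exceptional divisor $\Theta$, and let $H_2$
be the strict transform of $H_1$. The scheme $H_2\cap\Theta$ is the conic bundle over $R$
defined by \eqref{eqn:Conic}, which is smooth in every characteristic. Hence $H_2$ is smooth
and meets $\Theta$ transversally. With $D=H_2+\Theta$, the pair $(X,D)$ is an snc
compactification of $U$.

\medskip
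\noindent{\bf Step 3.} We check (B) for $(Y,E)=(\Gamma,2o)$. The pull-back of $H$ to $X$ is
$H_2+2\Theta\ge D$. This gives $v_{\iota(y,\lambda)}(D)\le v_y(E)$.

The points $\iota(y,(1:0:\cdots:0))$ lie on the strict transform of the plane $\Pi$ in
$X_1$. On $\Pi$, the ideal of $\Gamma$ is generated by $u$ near $o$. So this strict
transform, which is proper, is disjoint from $R$. On its inverse image in $X$, the divisor
$D$ therefore coincides with the pull-back of $H$. This gives the required equality.

\subsection{Proof of Theorem~\ref{thm:Comp}}
For general $m\ge2$, we replace both $(X,D)$ and $(\Gamma,2o)$ by their products with
$((\P^1)^{m-2},F_{m-2})$, and call the results $(X,D)$ and $(Y,E)$. Condition (B) is
preserved, since the same term is added to its two sides. Lemmas~\ref{lem:Key} and
\ref{lem:Contract}, together with \eqref{eqn:P1}, give
\[
\CH^m(X|D)\cong\CH_0(Y|E)\cong\CH_0(\P^1|2\infty)\cong\Z\oplus k .
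\]

It remains to show that homotopy invariance fails. The isomorphisms of Lemma~\ref{lem:Key}
for $j=0$ and $j=1$ commute with flat pull-back. So it suffices to show that
\[
{\rm pr}^*\colon\CH_0(Y|E)\to\CH_1(Y\times\A^1|E\times\A^1)
\]
is not surjective.

The generators of $z_1(Y\times\A^1|E\times\A^1,n)$ are finite over $\A^1\times\square^n$.
Their intersections with the fibre over $\epsilon\in\{0,1\}\subset\A^1$ are thus finite
over $\square^n$, and have modulus $E$ by Lemma~\ref{lem:Val}. These intersections commute
with the face maps by \cite[Thm.~2.4]{Fulton}. We obtain two left inverses $i_0^*$ and
$i_1^*$ of ${\rm pr}^*$. They would be equal if ${\rm pr}^*$ were surjective.

Let $Z$ be the graph of the map $\A^1\to Y^\circ=\A^{m-1}$ given by
$t\mapsto(t,0,\dots,0)$. It is closed in $Y\times\A^1$ and disjoint from $E\times\A^1$, so
it defines a class in $\CH_1(Y\times\A^1|E\times\A^1)$. The images of $i_0^*[Z]$ and
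$i_1^*[Z]$ in $\CH_0(\P^1|2\infty)$ are the classes of the points $0$ and $1$. These are
distinct by \eqref{eqn:P1}.
\qed

\section{Proofs of the applications}\label{sec:App}

\subsection{Proof of Corollary~\ref{cor:Poly}}
Let $\{0,\dots,N\}$ be the set of vertices of $\Sigma$ and $\sigma_1,\dots,\sigma_b$ its
maximal simplices. Let $Y_i\subset\P^N$ be the span of the coordinate points indexed by
$\sigma_i$. Let $Y$ be the reduced union of the $Y_i$, and let $E$ be its intersection with
the hyperplane $\{y_0+\dots+y_N=0\}$. This hyperplane contains no coordinate point. Hence $E$
is a very ample effective Cartier divisor.

For $\emptyset\ne J\subset\{1,\dots,b\}$, put $Y_J=\bigcap_{i\in J}Y_i$ and $E_J=E\cap Y_J$.
We have an exact sequence of cubical abelian groups
\begin{equation}\label{eqn:Res}
\cdots\to\bigoplus_{|J|=2}\un z_0(Y_J|E_J,\bullet)\to
\bigoplus_{|J|=1}\un z_0(Y_J|E_J,\bullet)\to\un z_0(Y|E,\bullet)\to0 .
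\end{equation}
Indeed, in degree $n$ it is a direct sum indexed by the generators $Z$ of the last term. The
summand of $Z$ is the augmented chain complex of the simplex whose vertices are the indices
$i$ with $Z\subset Y_i\times\square^n$. There is at least one such index, as $Z$ is integral.
The sequence remains exact modulo degenerate cycles.

If $Y_J\ne\emptyset$, then $(Y_J,E_J)$ is a projective space with a hyperplane. By
Lemma~\ref{lem:Contract}, the push-forward to $\Spec k$ is a quasi-isomorphism
$z_0(Y_J|E_J,\bullet)\to\Z$. These maps are compatible with the inclusions among the $Y_J$.
So \eqref{eqn:Res} shows that $z_0(Y|E,\bullet)$ is quasi-isomorphic to the chain complex of
the nerve of the cover $\{\sigma_i\}$. Every nonempty intersection of the $\sigma_i$ is a
simplex, so this nerve has the homology of $\Sigma$. We now apply Theorem~\ref{thm:Main}(1).
\qed

\subsection{Proof of Corollary~\ref{cor:Q}}
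For (1), put $r=d-m$. Let $\Delta\subset\P^1\times\P^1$ be the diagonal. Its complement $Q$
is affine and is a Zariski locally trivial $\A^1$-bundle over $\P^1$. Let $(X,D)$ be the
product of the pairs $(\P^1\times\P^1,\Delta)$, $((\P^1)^{m-1},F_{m-1})$ and
$(\P^{r-1},\emptyset)$. Then $U=Q\times\A^{m-1}\times\P^{r-1}$.

The projection $U\to Q\times\A^{m-1}$ satisfies (A) with $Y=\emptyset$. So
$z_r(X|D,\bullet)=0$ by Lemma~\ref{lem:Key}. On the other hand, $U$ is an $\A^m$-bundle over
$\P^1\times\P^{r-1}$, and Lemma~\ref{lem:Hc} gives $H^{2m}_c(U,\Lambda(m))\cong\Lambda$.

For (2), we apply Corollary~\ref{cor:Poly} to a triangulated $n$-sphere. By
Lemma~\ref{lem:Hc}, the two sides of \eqref{eqn:Q} are $\Lambda$ and $0$ if $n>0$. They are
$\Lambda^2$ and $\Lambda$ if $n=0$.
\qed

\subsection{Proof of Corollary~\ref{cor:Wild}}
For (1), we use the construction of \S~\ref{sec:Constr} with
\[
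P=\P^2,\quad H=\{x_0=0\},\quad L=\sO(e),\quad r=1,\quad a=2,\quad
g_1=x_2x_0^{e-1}-x_1^e .
\]
The curve $Y=\{g_1=0\}$ has normalization $\P^1$, given by $t\mapsto(1:t:t^e)$. This map is
an isomorphism over $Y^\circ$ and pulls $E=H|_Y$ back to $e\infty$. By Lemma~\ref{lem:Val},
it identifies $z_0(\P^1|e\infty,\bullet)$ with $z_0(Y|E,\bullet)$. Hence
$\CH_1(X|D)\cong\Z\oplus\mathbb W_{e-1}(k)$ by \eqref{eqn:P1}.

In the coordinates $x_1$ and $u=x_2-x_1^e$ of $\A^2$, equation \eqref{eqn:U} becomes
$z_0\lambda_0^2+u\lambda_0\lambda_1+z_1\lambda_1^2=0$. So $X\setminus D$ is the product of
the $x_1$-line and the total space of the kernel of the evaluation map
$\sO_{\P^1}^{\oplus3}\to\sO_{\P^1}(2)$. This kernel is $\sO_{\P^1}(-1)^{\oplus2}$.

For (2), the main theorem of Kerz and Saito \cite{KS} says that the reciprocity map is an
isomorphism of finite groups $\CH_0(Y|E)_0\cong\pi_1^{\rm ab}(Y,E)_0$. In particular, the
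degree zero subgroup of $\CH_0(Y|E)$ is its torsion subgroup. We conclude by
Theorem~\ref{thm:Main}(1) with $r=1$.
\qed

\subsection{Proof of Corollary~\ref{cor:Descent}}
We take $P=\P^N$ in \S~\ref{sec:Constr}. For $\emptyset\ne J\subset\{0,\dots,r\}$, let
$B_J\subset\P^r$ be the open set where $\lambda_j\ne0$ for all $j\in J$. Let $(X_J,D_J)$ be
the restriction of $(X,D)$ over $B_J$.

The sequence \eqref{eqn:Ext} splits over $\P^N\times B_J$. Indeed, we can choose $j\in J$ and
take $w=1$, $z_j=-G/\lambda_j^a$ and $z_i=0$ for $i\ne j$. We may therefore apply
Lemma~\ref{lem:Contract} to $X_J\to\P^N\times B_J$, and then to $\P^N\times B_J\to B_J$. It
shows that push-forward is a quasi-isomorphism
\[
z_r(X_J|D_J,\bullet)\to z_r(B_J|\emptyset,\bullet)=\Z .
\]

These maps commute with restriction to smaller $B_J$. So the total \v Cech complex of the
presheaf $z_r(-|D,\bullet)$ for the cover $\{X_{\{j\}}\}$ is quasi-isomorphic to $\Z$, placed
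in degree zero. For a closed point $y\in Y^\circ$, the image of the cycle
$\iota(\{y\}\times\P^r)$ in $\Z$ is $[k(y):k]$. The map from $z_r(X|D,\bullet)$ to
hypercohomology factors through this \v Cech complex, and the corollary follows.
\qed

\begin{thebibliography}{99}
\bibitem{AD} A. Asok, B. Doran, \emph{On unipotent quotients and some $\A^1$-contractible
smooth schemes}, Int. Math. Res. Pap. (2007).
\bibitem{BK} F. Binda, A. Krishna, \emph{Suslin homology via cycles with modulus and
applications}, arXiv:2202.06808.
\bibitem{BK2} F. Binda, A. Krishna, \emph{Zero-cycle groups on algebraic varieties},
arXiv:2104.07968.
\bibitem{BS} F. Binda, S. Saito, \emph{Relative cycles with moduli and regulator maps},
J. Inst. Math. Jussieu {\bf 18} (2019), arXiv:1412.0385.
\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \emph{Integral mixed motives in equal
characteristic}, Doc. Math., Extra Volume Merkurjev (2015).
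\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en
$K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. {\bf 341}, Springer, 1973.
\bibitem{KMSY} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, III:
The categories of motives}, arXiv:2011.11859.
\bibitem{KM} W. Kai, H. Miyazaki, \emph{Suslin's moving lemma with modulus},
arXiv:1604.04356.
\bibitem{Kelly} S. Kelly, \emph{Triangulated categories of motives in positive
characteristic}, thesis, 2012.
\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I},
Lecture Notes in Math. {\bf 339}, Springer, 1973.
\bibitem{KS} M. Kerz, S. Saito, \emph{Chow group of 0-cycles with modulus and
higher-dimensional class field theory}, Duke Math. J. {\bf 165} (2016).
\bibitem{KA} S. Kleiman, A. Altman, \emph{Bertini theorems for hypersurface sections
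containing a subscheme}, Comm. Algebra {\bf 7} (1979).
\bibitem{Miyazaki} H. Miyazaki, \emph{Cube invariance of higher Chow groups with modulus},
arXiv:1604.06155.
\bibitem{RS} K. R\"ulling, S. Saito, \emph{Higher Chow groups with modulus and relative Milnor
$K$-theory}, arXiv:1504.02669.
\bibitem{RY} K. R\"ulling, T. Yamazaki, \emph{Suslin homology of relative curves with
modulus}, arXiv:1505.05922.
\bibitem{Voevodsky} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in
Ann. of Math. Stud. {\bf 143}, Princeton Univ. Press, 2000.
\end{thebibliography}
\end{document}
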